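\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dv}{div}
\newcommand{\E}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\mathrm d}
\newcommand{\re}{\mathrm e}
\newcommand{\ri}{\mathrm i}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\DATA}{\textup{\texttt{(DATA)}}}
\newcommand{\LIP}{\textup{\texttt{(Lip)}}}

\title[Lipschitz forward processes in denoising diffusions]{Non-asymptotic bounds for Lipschitz forward processes in denoising diffusions: Ornstein--Uhlenbeck can be beaten}
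\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The forward process of a denoising diffusion probabilistic model (DDPM) has to forget the data quickly. Bre\v sar and Mijatovi\'c showed that, for data at distance $R$ from the origin, no diffusion in a certain class does so much faster than the Ornstein--Uhlenbeck (OU) process, which needs time $\log R$. Their growth condition forces the drift to be radial. We study what happens without it.

Consider diffusions on $\R^d$ with additive noise and Lipschitz drift that preserve the standard Gaussian law, and measure time in units of the Lipschitz constant. We prove that the least time needed to forget data at distance $R\geq2\sqrt d$ is of order $\log(R/\sqrt d)+\log\log d$. For $R$ of order $\sqrt d$, as in image data, this is exponentially smaller than the OU time. The drift attaining the bound depends on time and is drawn at random, independently of the data. With auxiliary coordinates it can be made deterministic and time-homogeneous, which shows that the theorem of Bre\v sar and Mijatovi\'c fails for general Lipschitz drifts. We also prove their lower bound under weaker hypotheses.
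\end{abstract}

\maketitle

\section{Introduction}

A denoising diffusion probabilistic model (DDPM) turns data into noise by running a diffusion, and generates new samples by running an approximation of its time reversal~\cite{Ho,Song}. The forward diffusion is almost always an Ornstein--Uhlenbeck (OU) process. Bre\v sar and Mijatovi\'c~\cite{BM} asked whether another diffusion could reach its noise law substantially sooner, and gave a negative answer for a class of drifts of linear growth. This paper shows that for general Lipschitz drifts the answer is positive in high dimension, and finds the order of the best possible gain.

\subsection{The forward error and the OU benchmark}
\label{subsec:benchmark}

A forward process solves the stochastic differential equation (SDE)
\begin{equation}
\label{eq:SDE}
\ud Y_t=b_t(Y_t)\ud t+\sigma_t(Y_t)\ud B_t,\qquad Y_0\sim\rho_0,
\end{equation}
where $\rho_0$ is the data distribution on $\R^d$ and $B$ is a Brownian motion. The reverse process is started from a noise law $\pi$ in place of the law of $Y_T$. This causes the \emph{forward error} $\|\P_{\rho_0}(Y_T\in\cdot)-\pi\|_{\TV}$, where $\|Q-Q'\|_{\TV}=\sup_A|Q(A)-Q'(A)|$. The usual bounds on the other errors of a DDPM grow with $T$~\cite{Chen}, so a short horizon is desirable. The OU process has $b(x)=-x$ and $\sigma=\sqrt2\,\mathrm I_d$, and its noise law is the standard Gaussian measure $\gamma=\gamma_d$.

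The data are described in~\cite{BM} as follows, with $B(x,r)$ a closed Euclidean ball.

\smallskip
\noindent\textbf{Assumption} \DATA. \textit{For some $R>2$ and small $\eps,\delta>0$, there is a point $x_0$ with $|x_0|=R(1+\delta)$ such that $b_\rho:=\rho_0(B(x_0,\delta R))>3\eps$, and $\rho_0$ has mass less than $\eps/2$ outside $B(0,R(1+2\delta))$.}
\smallskip

The main theorem of~\cite{BM} (Theorem~2.2 there) concerns time-homogeneous diffusions with invariant law $\pi$ and a drift satisfying
\begin{equation}
\label{eq:radial}
|\langle b(x),u\rangle|\leq\mu|\langle x,u\rangle|\qquad\text{for all }x,u\in\R^d.
\end{equation}
It also assumes that the noise is balanced on a $k$-dimensional subspace containing $x_0$ (condition~\eqref{eq:noise} below with $\theta=1$). The conclusion is that the forward error exceeds $(b_\rho-\eps)/2$ at time $\mu^{-1}\log(R/2r_k)$, where $r_k$ is a quantile of the projection of $\pi$ onto that subspace. For $R\geq d^{1/4}$ and fixed $\eps$, the OU process converges at time $\log R+O(1)$, so it is essentially optimal in this class.

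In~\cite[Sec.~1.4]{BM} this is read as a limitation on all drifts that are not superlinear. However, taking $u\perp x$ in~\eqref{eq:radial} shows that $b(x)$ must be a multiple of $x$. The natural question is whether the OU process remains optimal when~\eqref{eq:radial} is replaced by a Lipschitz bound. It matters most when $R$ is of order $\sqrt d$, as it is for images with $d$ bounded pixel values.

\subsection{Lipschitz forward processes and their optimal cost}
\label{subsec:results}

We keep the noise and the noise law of the OU process, and change only the drift.

\smallskip
\noindent\textbf{Assumption} \LIP. \textit{In~\eqref{eq:SDE}, $\sigma=\sqrt2\,\mathrm I_d$ and $b_t(x)=-x+v_t(x)$. The field $v$ is piecewise continuous in $t$ and Lipschitz in $x$, locally uniformly in $t$. It satisfies $v_t(0)=0$ and $\dv v_t(x)=\langle x,v_t(x)\rangle$ almost everywhere.}
\smallskip

The last identity says that the flow of $v$ preserves $\gamma$, or equivalently that $\gamma$ is invariant for $Y$ at all times. Any diffusion can be accelerated by a time change, so we compare forward processes by their \emph{cost}
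\[
\Lambda_T:=\int_0^T\mu_t\,\ud t,\qquad\text{where }\mu_t:=\Lip(b_t).
\]
The cost is unchanged by deterministic time changes. It equals $T$ for the OU process and plays the role of $\mu T$ in~\cite{BM}.

We allow the drift to be drawn at random, once, before the data are seen. The symbol $\bE$ denotes expectation over this draw. The law $\P_x(Y_T\in\cdot)$ is always computed with the drift held fixed.

\begin{thm}
\label{thm:main}
There are universal constants $K$ and $C$ such that the following holds for all $d\geq3$.

\textup{(a)} For every $R>0$ and $\eps\in(0,1)$ there are a time $T$ and a random smooth drift, every realisation of which satisfies \LIP\ with $\mu_t\leq K$ and
\[
\Lambda_T\leq\log^+(R/\sqrt d)+\log(1/\eps)+C\log\log d,
\]
such that
\begin{equation}
\label{eq:goal}
\sup_{|x|\leq R}\ \bE\,\|\P_x(Y_T\in\cdot)-\gamma\|_{\TV}\leq\eps.
\end{equation}

\textup{(b)} Every drift satisfying \LIP\ obeys
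\begin{equation}
\label{eq:lower1}
\|\P_x(Y_T\in\cdot)-\gamma\|_{\TV}\geq\frac34-\frac{\sqrt{5d}\,\re^{\Lambda_T}}{|x|}\qquad\text{for all }x\neq0.
\end{equation}
Moreover, if $\Lambda_T\leq\frac14\log\log d$, then
\begin{equation}
\label{eq:lower2}
\int\|\P_x(Y_T\in\cdot)-\gamma\|_{\TV}\,\gamma(\ud x)\geq1-72\sqrt{(\log d)/d}.
\end{equation}
\end{thm}

By convexity, \eqref{eq:goal} holds with $\P_{\rho_0}$ in place of $\P_x$ for every $\rho_0$ supported in $B(0,R)$. Applied with radius $R(1+2\delta)$ and tolerance $\eps/2$, it covers all data satisfying \DATA.

Let $\Lambda_*(d,R)$ be the infimum of all $\Lambda$ for which some random drift satisfying \LIP\ achieves~\eqref{eq:goal} with $\eps=1/2$ and $\Lambda_T\leq\Lambda$ almost surely. Since $\gamma(B(0,2\sqrt d))\geq3/4$, Theorem~\ref{thm:main} determines $\Lambda_*$ up to a universal factor.

\begin{cor}
\label{cor:optimal}
For all large $d$ and all $R\geq2\sqrt d$,
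\[
\max\Big\{\log\frac R{\sqrt d}-3,\ \frac14\log\log d\Big\}\leq\Lambda_*(d,R)\leq\log\frac R{\sqrt d}+C\log\log d.
\]
\end{cor}

For $R=2\sqrt d$, the OU process has cost $\frac12\log d+O(1)$, while the optimal cost is of order $\log\log d$. If $R=d^{\beta}$ with fixed $\beta>1/2$, the optimal cost is asymptotic to $(\beta-\frac12)\log d$, against $\beta\log d$ for the OU process. The OU process is optimal to leading order only when $\log R/\log d\to\infty$.

\subsection{Discussion of Theorem~\ref{thm:main} and of earlier work}
\label{subsec:discussion}

\subsubsection*{Faster forward processes}
Lovas and Nagy~\cite{LN} report numerical gains from superlinear drifts, which are excluded both in~\cite{BM} and here. Non-reversible linear drifts can improve convergence to an anisotropic Gaussian law~\cite{HHS,AS} and have been tried in DDPMs~\cite{LT}. Under \LIP\ they gain nothing: a linear $v_t$ is antisymmetric and only rotates the law of the OU process.

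Christie, Feng, Iyer and Novikov~\cite{CFIN} accelerate Langevin dynamics on a torus by adding a random, time-dependent, measure-preserving drift. Our drift is of the same general type. Their gain comes from making the drift large, which the cost $\Lambda_T$ penalises, and their mixing time bound grows linearly in $d$.

\subsubsection*{Double exponential decay}
Solutions of advection--diffusion equations with Lipschitz velocity decay at most double exponentially~\cite{Poon}, and some discrete-time models attain this rate~\cite{FI}. Rowan~\cite{Rowan} obtains superexponential decay in continuous time for particular solutions on a torus of fixed dimension. The bound~\eqref{eq:lower2} combines a Gaussian version of the argument in~\cite{Poon} with the method of distinguishing statistics~\cite{Wilson}.

The closest analogue of Theorem~\ref{thm:main}(a) that we know is due to Quek et al.~\cite{Quek}. They construct noisy random circuits on $n$ qubits that lose their input at depth polynomial in $\log\log n$. The idea of moving information to high degree, where noise removes it quickly, is common to these works and ours.

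\subsubsection*{How is Theorem~\ref{thm:main}(a) proved?}
The OU process damps the Hermite component of degree $k$ of a density at rate $k$. It is slow only because the low degrees stay low. We alternate two operations of bounded cost, each preserving $\gamma$.

The first is a random rotation. It preserves the degree, and spreads most of a component of degree $k$ over more than $k/6$ blocks of two or three coordinates (Lemma~\ref{lem:rotation}). The second stirs each block so that no non-constant polynomial of degree at most $24$ keeps any component of degree at most $24$ (Lemma~\ref{lem:block}). Together they triple the degree, so after $n$ rounds the noise acts at rate $3^n$. The small part that a rotation fails to spread may fall back to low degree. This part matters, because the initial density has norm exponential in $d$, and we control it by hypercontractivity (Proposition~\ref{prop:rounds}).

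Section~\ref{sec:general} strengthens the lower bound of~\cite{BM} and gives a deterministic, time-homogeneous version of our construction. Section~\ref{sec:proofs} contains the proofs, and Section~\ref{sec:conclusion} lists what remains open.

\section{A general framework for forward processes}
\label{sec:general}

We now allow general coefficients and noise laws. The two theorems of this section show how~\eqref{eq:radial} can be relaxed, and that it cannot be replaced by a Lipschitz condition.

\subsection{A lower bound for general coefficients}

Let $Y$ be a non-explosive solution of~\eqref{eq:SDE} and put $a_t=\sigma_t\sigma_t^\intercal$. Fix an orthogonal projection $G$ of $\R^d$ and set $h(x)=(1+|Gx|^2)^{1/2}$.

\begin{thm}
\label{thm:lower}
Let $\theta>0$, let $t\mapsto\mu_t\geq0$ be locally integrable and put $\Lambda_T=\int_0^T\mu_t\ud t$. Suppose that, for all $t$ and $x$,
\begin{align}
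\langle b_t(x),Gx\rangle&\geq-\mu_th(x)^2,\label{eq:drift}\\
\Tr(Ga_t(x))&\geq(2+\theta)\langle a_t(x)Gx,Gx\rangle/h(x)^2.\label{eq:noise}
\end{align}
Then, for all probability measures $\rho_0$ and $\pi$ and all $r\geq1$,
\[
\|\P_{\rho_0}(Y_T\in\cdot)-\pi\|_{\TV}\geq\int\Big(1-\big(r\re^{\Lambda_T}/h(x)\big)^\theta\Big)^+\rho_0(\ud x)-\pi(h>r).
\]
\end{thm}

\begin{rem}
Assume \DATA, $Gx_0=x_0$, $\mu_t=\mu$ and $\pi(h>r)<\eps/2$. At time $\mu^{-1}\log(R/2r)$ the forward error then exceeds $(1-2^{-\theta})b_\rho-\eps/2$. Since~\eqref{eq:radial} implies~\eqref{eq:drift}, the case $\theta=1$ contains the lower bound of~\cite[Thm~2.2]{BM}.

Condition~\eqref{eq:drift} is one-sided. It permits arbitrary rotation within the range of $G$ and arbitrary drift orthogonal to it. For isotropic noise, \eqref{eq:noise} holds with $\theta=k-2$, where $k\geq3$ is the rank of $G$. Taking $k\geq2+\log_2(2/\eps)$, when $d$ allows it, doubles the bound to $b_\rho-\eps$. The proof is a small extension of the Lyapunov argument in~\cite{BM}.
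\end{rem}

\subsection{A time-homogeneous forward process that beats the OU process}

As in the treatment of kinetic Langevin dynamics in~\cite[Prop.~4.1]{BM}, we append auxiliary coordinates to the data and start them in equilibrium.

\begin{thm}
\label{thm:homogeneous}
There are universal constants $K$ and $C$ with the following property. For each large $d$ there are an integer $D\leq d(\log d)^8$, a probability measure $\lambda$ on $\R^{D-d}$ and a $K$-Lipschitz map $b:\R^D\to\R^D$ with $b(0)=0$ such that, with $R=\sqrt d\,(\log d)^4$ and $\pi=\gamma_d\otimes\lambda$:

\textup{(a)} $\pi$ is invariant for $\ud Y_t=b(Y_t)\ud t+\sqrt2\,\ud B_t$. It is centred, its covariance is at most $2\mathrm I_D$, and $\int|z|^2\lambda(\ud z)=o(R^2)$.

\textup{(b)} For some $T\leq C\log\log d$,
\[
\sup_{\rho_0}\|\P_{\rho_0\otimes\lambda}(Y_T\in\cdot)-\pi\|_{\TV}\to0\qquad\text{as }d\to\infty,
\]
where the supremum is over all probability measures $\rho_0$ on $B(0,2R)\subset\R^d$.
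\end{thm}

\begin{rem}
Fix small $\eps,\delta>0$ and let $|x|=R(1+\delta)$. For large $d$, the product of the point mass at $x$ with $\lambda$ satisfies \DATA\ in $\R^D$, with $b_\rho\to1$. The noise is isotropic, $R\geq D^{1/4}$, and by Chebyshev's inequality $r_3=(1+13/\eps)^{1/2}$ is an admissible quantile for every three-dimensional subspace. Thus all hypotheses of~\cite[Thm~2.2, Cor.~2.4]{BM} hold except~\eqref{eq:radial}. With $\mu=K$, their conclusion would keep the forward error above $(b_\rho-\eps)/2$ until a time asymptotic to $(\log d)/(2K)$. Both results therefore become false if~\eqref{eq:radial} is replaced by $|b(x)|\leq\mu|x|$, even for $\mu$-Lipschitz $b$.
\end{rem}

In the proof, the auxiliary coordinates hold a clock, which replaces the time variable, and $O(\log d)$ random bits, which replace the random draw of the drift. That so few bits suffice follows from the sampling argument used by Newman~\cite{Newman} in communication complexity.

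\section{Proofs}
\label{sec:proofs}

The letter $C$ denotes universal constants that may change from line to line. Densities are taken with respect to $\gamma$, and $\|f\|$ is the norm of $f$ in $L^2(\gamma)$. Let $\cH_k$ be the span of the Hermite polynomials of total degree $k$, let $\Pi_k$ be the orthogonal projection onto $\cH_k$, and put $N=\sum_kk\Pi_k$. The OU semigroup is $\re^{-tN}$. We use the Gaussian Poincar\'e inequality and other standard facts about this semigroup from~\cite{BGL}.

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The function $H=h^{-\theta}$ has gradient $-\theta h^{-\theta-2}Gx$ and Hessian
\[
\theta h^{-\theta-2}\big((2+\theta)h^{-2}(Gx)(Gx)^\intercal-G\big).
\]
By~\eqref{eq:drift} and~\eqref{eq:noise}, the generator applied to $H$ is at most $\theta\mu_tH$. Hence $\re^{-\theta\Lambda_t}H(Y_t)$ is a non-negative local supermartingale, and so a supermartingale. Markov's inequality gives $\P_x(h(Y_T)\leq r)\leq(r\re^{\Lambda_T}/h(x))^\theta$. Now compare the masses that the two laws give to $\{h>r\}$.
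\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
For~\eqref{eq:lower1}, apply Theorem~\ref{thm:lower} with $G=\mathrm I_d$, $\theta=1$ and $r=\sqrt{5d}$, noting that $\gamma(h>r)\leq\gamma(|x|^2>4d)\leq1/4$.

We turn to~\eqref{eq:lower2}, which is trivial for $d<9$. Since $\gamma$ is invariant, $\int\dv b_t\,\ud\gamma=\int\langle x,b_t\rangle\ud\gamma=-d$. Hence $\mu_t\geq1$ and $\Lip(v_t)\leq2\mu_t$. Put $\mathsf m(x)=\E_x[Y_T]$. We claim that
\begin{equation}
\label{eq:doubleexp}
\int|\mathsf m|^2\ud\gamma\geq d\exp\big(-\tfrac12\re^{4\Lambda_T}\big).
\end{equation}

Divide $[0,T]$ into short intervals. On each interval, replace the SDE by the flow of $v$ followed by the OU process. As the coefficients are Lipschitz, the endpoint of this splitting scheme, started from $\gamma$, converges to $Y_T$ in $L^2$ when the mesh tends to zero. Apply the transition operators of the scheme, from the last to the first, to a coordinate function $u(x)=x_i$, and follow the quotient $Q(u)=\|\nabla u\|^2/\|u\|^2$. Initially $\|u\|=Q(u)=1$.

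A flow step over an interval $I$ preserves $\|u\|$ and multiplies $Q$ by at most $\exp(4\int_I\mu_t\ud t)$. The function $t\mapsto\log\|\re^{-tN}u\|^2$ is convex with derivative $-2Q(\re^{-tN}u)$. So an OU step does not increase $Q$, and it lowers $\log\|u\|^2$ by at most $2|I|Q(u)$. Summing over the steps and passing to the limit gives
\[
\log\|\mathsf m_i\|^2\geq-2\int_0^T\re^{4(\Lambda_T-\Lambda_t)}\ud t\geq-\tfrac12\re^{4\Lambda_T},
\]
where we used $\mu_t\geq1$. This proves~\eqref{eq:doubleexp}.

Now assume $\kappa:=\re^{2\Lambda_T}\leq\sqrt{\log d}$, so that $\int|\mathsf m|^2\ud\gamma\geq\sqrt d$. By Gronwall's lemma, $x\mapsto\E_x[Y_T]$ is $\re^{\Lambda_T}$-Lipschitz, so $|\mathsf m|$ has variance at most $\kappa$ under $\gamma$. Its mean $M$ therefore satisfies $M^2\geq\sqrt d-\kappa\geq\sqrt d/2$, and $\gamma(|\mathsf m|<M/2)\leq4\kappa/M^2$.

For a unit vector $e$, the function $y\mapsto\E[\langle Y_T,e\rangle\mid Y_t=y]$ is $\re^{\Lambda_T-\Lambda_t}$-Lipschitz. Its values along $Y$ form a martingale, so under $\P_x$ the variance of $\langle Y_T,e\rangle$ is at most $2\int_0^T\re^{2(\Lambda_T-\Lambda_t)}\ud t\leq\kappa$. Take $e=\mathsf m(x)/|\mathsf m(x)|$ and test both laws on the half-space $\{\langle\cdot,e\rangle>|\mathsf m(x)|/2\}$. Chebyshev's inequality gives
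\[
\|\P_x(Y_T\in\cdot)-\gamma\|_{\TV}\geq1-8\kappa/|\mathsf m(x)|^2.
\]
The integral in~\eqref{eq:lower2} is thus at least $1-4\kappa/M^2-32\kappa/M^2\geq1-72\sqrt{(\log d)/d}$.
\end{proof}

\subsection{Stirring a block}

Let $p\in\{2,3\}$. Call a smooth field $u:[0,1]\times\R^p\to\R^p$ \emph{admissible} if it has compact support in $(0,1)\times\R^p$, its flow preserves $\gamma_p$, and $u_t(0)=0$ for all $t$. The time-one maps of admissible fields form a group $\cG$.

We use the following theorem of Brenier and Gangbo~\cite[Cor.~1.5]{BG}: \emph{if $p\geq2$, every Borel map of $(0,1)^p$ that preserves Lebesgue measure is a limit in measure of time-one maps of smooth, compactly supported, time-dependent, divergence-free fields.} It implies that
\begin{equation}
\label{eq:dense}
\text{every Borel map of $\R^p$ preserving $\gamma_p$ is a limit in $\gamma_p$-measure of elements of $\cG$.}
\end{equation}
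Indeed, the Gaussian distribution function, applied to each coordinate, transfers the theorem to $(\R^p,\gamma_p)$, and a time change makes the fields vanish near $t=0$ and $t=1$. To arrange $u_t(0)=0$, subtract $\sum_iu^i_t(0)e_i^\delta$ from $u_t$, where $e_i^\delta$ is a smooth $\gamma_p$-preserving field supported in $B(0,\delta)$ that equals the $i$th unit vector at the origin. Only trajectories that meet $B(0,\delta)$ are affected. As $\delta\downarrow0$, the set of their starting points decreases to a smooth curve, which is null.

\begin{lem}
\label{lem:block}
For every sufficiently small $s>0$ there is an admissible field $u$ such that the solution of
\begin{equation}
\label{eq:blockSDE}
\ud Z_t=\big(s^{-1}u_{t/s}(Z_t)-Z_t\big)\ud t+\sqrt2\,\ud B_t,\qquad Z_0\sim\gamma_p,
\end{equation}
satisfies $\E[\varphi(Z_0)\psi(Z_s)]=0$ for all polynomials $\varphi,\psi$ of degree at most $24$ with mean zero under $\gamma_p$.
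\end{lem}

\begin{proof}
Let $\varphi_1,\dots,\varphi_r$ be a basis of these polynomials. We build a family of maps whose correlation matrices surround the zero matrix, first with measurable maps, then with smooth flows, and finally with noise.

The functions $1,\varphi_1,\dots,\varphi_r$ are linearly independent on the unit ball. Hence there are $\kappa>0$ and mean-zero functions $\psi_1,\dots,\psi_r$ with $|\psi_a|\leq1$ and $\int\psi_a\varphi_i\,\ud\gamma_p=\kappa\delta_{ai}$.

For $1\leq a,b\leq r$, choose smooth functions $\chi_{ab}$ with disjoint compact supports in $(0,\infty)$, each equal to $1$ on an interval $J_{ab}$ of positive length. For $c\in[-1,1]^{r\times r}$, let $\tau_c\in\cG$ rotate the first two coordinates of $z$ by the angle $\sum_{a,b}c_{ab}\chi_{ab}(|z|)$. Let $\vartheta$ be the polar angle of these two coordinates. Under $\gamma_p$ it is uniform and independent of $|z|$.

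Partition $\R^p$ into the cells $\{|z|\in J_{ab}\}$ and one remaining cell. Since $|z|$ has no atoms, there are Borel functions $U,U'$ of $|z|$ that are independent and uniform on $[0,1]$ conditionally on each cell. On the cell $\{|z|\in J_{ab}\}$, let $\xi$ be a function of $(\vartheta,U)$ and $\xi'$ a function of $(\vartheta,U')$, whose conditional laws given $\vartheta$ are respectively
\[
(1+\psi_a\cos\vartheta)\gamma_p\qquad\text{and}\qquad(1+\psi_b\sin\vartheta)\gamma_p.
\]
On the remaining cell, let $\xi$ be a function of $U$ and $\xi'$ a function of $U'$, each with conditional law $\gamma_p$. Both $\xi$ and $\xi'$ preserve $\gamma_p$. The map $\tau_c$ leaves the cell, $U$ and $U'$ unchanged. Conditioning on the cell and on $\vartheta$, we get
\begin{equation}
\label{eq:sine}
\int(\varphi_i\circ\xi)\,(\varphi_j\circ\xi'\circ\tau_c)\,\ud\gamma_p=\tfrac12\kappa^2\,\gamma_p(|z|\in J_{ij})\sin c_{ij}.
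\end{equation}

By~\eqref{eq:dense}, we can choose $g,g'\in\cG$ close in measure to $\xi,\xi'$. All these maps preserve $\gamma_p$, so $\varphi_i\circ g$ and $\varphi_j\circ g'$ are close in $L^2(\gamma_p)$ to $\varphi_i\circ\xi$ and $\varphi_j\circ\xi'$. Put $\Phi_c=g'\circ\tau_c\circ g^{-1}$. Then $\int\varphi_i\,(\varphi_j\circ\Phi_c)\,\ud\gamma_p$ is uniformly close to~\eqref{eq:sine}. We fix $g,g'$ so that this integral is positive whenever $c_{ij}=1$ and negative whenever $c_{ij}=-1$.

By concatenation, $\Phi_c$ is the time-one map of an admissible field $u^c$ that depends smoothly on $c$. For $s\in[0,1]$, let $Z^{s,c}$ solve
\[
\ud Z_t=(u^c_t(Z_t)-sZ_t)\ud t+\sqrt{2s}\,\ud B_t,\qquad Z_0\sim\gamma_p,
\]
and put $\mathsf M_{ij}(s,c)=\E[\varphi_i(Z_0)\varphi_j(Z_1^{s,c})]$. By Gronwall's lemma, $Z_1^{s,c}$ is almost surely continuous in $(s,c)$. Its law is always $\gamma_p$, so $\mathsf M$ is continuous. Since $Z_1^{0,c}=\Phi_c(Z_0)$, the sign conditions on the faces of the cube persist for all small $s$. The Poincar\'e--Miranda theorem then gives a point $c$ with $\mathsf M(s,c)=0$. Rescaling time by $s$ yields~\eqref{eq:blockSDE} with $u=u^c$.
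\end{proof}

Fix one $s\in(0,1)$ that works for both values of $p$, together with the two fields. They do not depend on $d$. Partition the $d$ coordinates into \emph{blocks} of size two or three. Let $\cS$ be the operator that transports densities on $\R^d$ when~\eqref{eq:blockSDE} is run independently in every block for time $s$. It is a contraction of $L^2(\gamma)$ and a tensor product of block operators, each of which preserves constants and means.

A product of one-dimensional Hermite polynomials \emph{occupies} the blocks in which it has positive degree. Let $F_k$ be the projection onto the span of the products of total degree $k$ that occupy at most $k/6$ blocks.

Consider a product of total degree $k$ that occupies $\ell>k/6$ blocks. By Lemma~\ref{lem:block}, a factor of degree $j\geq1$ in one block is sent to degrees $j'$ with $j+j'\geq25$. The product is therefore sent to total degrees at least $25\ell-k>3k$. Consequently,
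\begin{equation}
\label{eq:triple}
\|y^{N/2}\cS(\mathrm I-F_k)f\|\leq y^{3k/2}\|f\|\qquad\text{for all }f\in\cH_k,\ y\in[0,1].
\end{equation}

\subsection{Random rotations}

For $O\in\mathrm{SO}(d)$, write $\Gamma(O)f=f\circ O^{-1}$. Put $y_k=\min\{1,k/d\}^{1/3}$.

\begin{lem}
\label{lem:rotation}
If $O$ is Haar distributed on $\mathrm{SO}(d)$, then
\[
\bE\|F_k\Gamma(O)f\|^2\leq(29y_k)^k\|f\|^2\qquad\text{for all }k\geq1,\ f\in\cH_k.
\]
\end{lem}

\begin{proof}
The claim is trivial if $k\geq d$, and $F_k=0$ if $k<6$. Otherwise let $\ell=\lfloor k/6\rfloor$. Identify $\cH_k$ with the symmetric tensors in $(\R^d)^{\otimes k}$, so that $\Gamma(O)$ acts as $O^{\otimes k}$. For a set $S$ of $\ell$ blocks, let $P_S$ be the projection of $\R^d$ onto their coordinates. Its rank is at most $3\ell\leq k/2$. The operator $P_S^{\otimes k}$ projects onto the Hermite products that occupy only blocks in $S$, so $F_k\leq\sum_{|S|=\ell}P_S^{\otimes k}$ on $\cH_k$. The sum has at most $(\re d/\ell)^\ell\leq(6\re d/k)^{k/6}$ terms.

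Fix $S$, and let $P_1,P_2,\dots$ be independent copies of $O^\intercal P_SO$. The operator $A=\bE[P_1^{\otimes k}]$ is symmetric, and $A^n=\bE[(P_1\cdots P_n)^{\otimes k}]$. In operator norm,
\[
\|P_1\cdots P_n\|\leq\prod_{i<n}\|P_iP_{i+1}\|.
\]
By rotation invariance, the factors on the right are independent, and each has the law of $\|P_SOP_S\|$. Thus $\|A\|^n\leq(\bE\|P_SOP_S\|^k)^{n-1}$. Letting $n\to\infty$ gives $\|A\|\leq\bE\|P_SOP_S\|^k$.

The unit sphere in the range of $P_S$ has a $1/4$-net with at most $9^{k/2}$ points, and $\|P_SOP_S\|$ is at most twice the maximum of $|\langle e,Oe'\rangle|$ over pairs $e,e'$ in the net. Each $\langle e,Oe'\rangle$ is distributed as a coordinate of a uniform unit vector. Its moment of order $2k$ is at most $(2k-1)!!/d^k\leq(k/d)^k$. Hence $\|A\|\leq18^k(k/d)^{k/2}$. Summing over $S$ and using $18(6\re)^{1/6}<29$ completes the proof.
\end{proof}

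\subsection{The upper bound}

A \emph{round} consists of two phases. In the \emph{rotation phase}, of length $4$, we draw a Haar matrix $O$ and write $O=\re^A$ with $A$ antisymmetric and $\|A\|\leq4$. We take $v_t(x)=\beta(t)Ax$, where $\beta$ is a fixed smooth probability density with compact support in $(0,4)$. In the \emph{block phase}, of length $s$, we run~\eqref{eq:blockSDE} in every block. Different rounds use independent matrices.

The drift of a round is smooth and satisfies \LIP. Its Lipschitz constant is at most a universal $K$, since a field that acts on each block separately has the largest of the Lipschitz constants of its parts. A round maps a density $f$ to $\cS\re^{-4N}\Gamma(O)f$.

We need two standard estimates. By Mehler's formula, the density $f$ at time $t\geq1$ of the OU process started at $x$ satisfies
\begin{equation}
\label{eq:mehler}
\log\|f\|^2=-\frac d2\log(1-\re^{-4t})+\frac{\re^{-2t}|x|^2}{1+\re^{-2t}}\leq\re^{-2t}(d+|x|^2).
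\end{equation}
Nelson's hypercontractive inequality~\cite{Nelson} states that $\|y^{N/2}f\|\leq\|f\|_{L^{1+y}(\gamma)}$ for $y\in[0,1]$. For a probability density $f$, interpolating between $L^1$ and $L^2$ gives
\begin{equation}
\label{eq:hyper}
\|y^{N/2}f\|^2\leq\big(\|f\|^2\big)^{2y/(1+y)}.
\end{equation}

\begin{prop}
\label{prop:rounds}
Let $f_0$ be a probability density with $\log\|f_0\|^2\leq2^{-17}d$, and let $f_n$ be the density after $n$ rounds. Then $\bE\|f_n\|^2\leq C\log\log d$ for all $n\geq C\log\log d$.
\end{prop}

\begin{proof}
The norm $\|f_n\|$ is non-increasing in $n$, so we may assume $d\geq2^{24}$. For $y\in[0,1]$, put
\[
a_{n,k}=\bE\|\Pi_kf_n\|^2,\qquad\Psi_n(y)=\bE\|y^{N/2}f_n\|^2=1+\sum_{k\geq1}a_{n,k}y^k.
\]
Apply~\eqref{eq:hyper} to the probability density $y^{N/2}f_n$ and use Jensen's inequality. This gives
\begin{equation}
\label{eq:slope}
\log\Psi_n(y')\leq2(y'/y)\log\Psi_n(y)\qquad\text{for }0<y'\leq y\leq1.
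\end{equation}

\noindent\underline{One round.} Let $O$ be the matrix of round $n+1$, which is independent of $f_n$. Split $\Gamma(O)\Pi_kf_n$ using $F_k$, and apply~\eqref{eq:triple}:
\[
\|y^{N/2}(f_{n+1}-1)\|\leq\sum_{k\geq1}\re^{-4k}\big(y^{3k/2}\|\Pi_kf_n\|+\|F_k\Gamma(O)\Pi_kf_n\|\big).
\]
Since $2\sum_{k\geq1}4^{-k}\leq1$, the Cauchy--Schwarz inequality bounds the square of the right-hand side by
\[
\sum_{k\geq1}(4\re^{-8})^k\big(y^{3k}\|\Pi_kf_n\|^2+\|F_k\Gamma(O)\Pi_kf_n\|^2\big).
\]
Take expectations, and use Lemma~\ref{lem:rotation} and $29\cdot4\re^{-8}<1/8$. We obtain
\begin{equation}
\label{eq:recursion}
\Psi_{n+1}(y)\leq\Psi_n(y^3/8)+\sum_{k\geq1}8^{-k}y_k^ka_{n,k}.
\end{equation}

\noindent\underline{Induction.} Let $\alpha_0=2^{-16}$ and $\alpha_{n+1}=\max\{\alpha_n^{9/8},d^{-2/3}\}$, so that $d^{-2/3}\leq\alpha_n\leq2^{-16}$. We claim that
\begin{equation}
\label{eq:invariant}
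\log\Psi_n(y)\leq d\max\{\alpha_ny,\,y^3\}\qquad\text{for all }y\in[0,1].
\end{equation}
For $n=0$ this follows from~\eqref{eq:slope} and the hypothesis on $f_0$. Assume it for $n$, and write $\alpha=\alpha_n$. Since $\alpha y_k\leq\max\{\alpha^{3/2},y_k^3\}$ and $dy_k^3\leq k$, we have
\[
y_k^ka_{n,k}\leq\Psi_n(y_k)\leq\exp(d\alpha^{3/2}+k).
\]
As $\sum_{k\geq1}(\re/8)^k<1$, inequality~\eqref{eq:recursion} becomes
\begin{equation}
\label{eq:recursion2}
\Psi_{n+1}(y)\leq\Psi_n(y^3/8)+\exp(d\alpha^{3/2}).
\end{equation}
Using~\eqref{eq:invariant} once more, and $d\alpha^{3/2}\geq1>\log2$, we get
\[
\log\Psi_{n+1}(y)\leq2d\max\{\alpha y^3/8,\ y^9/512,\ \alpha^{3/2}\}.
\]
For $y\geq\alpha^{1/4}$, the right-hand side is at most $d\max\{y^3,2\alpha^{5/4}y\}$. At $y=\alpha^{1/4}$ it equals $2d\alpha^{3/2}$, so~\eqref{eq:slope} gives $\log\Psi_{n+1}(y)\leq4d\alpha^{5/4}y$ for $y\leq\alpha^{1/4}$. Since $4\alpha^{5/4}\leq\alpha^{9/8}\leq\alpha_{n+1}$, the claim holds for $n+1$.

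\noindent\underline{Conclusion.} There is $n_1\leq C\log\log d$ such that $\alpha_n=d^{-2/3}$ for all $n\geq n_1$. For these $n$, \eqref{eq:recursion2} reads $\Psi_{n+1}(y)\leq\Psi_n(y^3/8)+\re$. Starting from $y=1$, the map $y\mapsto y^3/8$ reaches a value below $1/d$ after $j\leq C\log\log d$ iterations. By~\eqref{eq:invariant}, $\Psi_{n_1}(1/d)\leq\re$. Hence $\bE\|f_{n_1+j}\|^2=\Psi_{n_1+j}(1)\leq(j+1)\re$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
First run the OU process for time $\log^+(R/\sqrt d)+7$. If $|x|\leq R$, then by~\eqref{eq:mehler} the resulting density satisfies $\log\|f_0\|^2\leq2\re^{-14}d\leq2^{-17}d$. Next run $\lceil C\log\log d\rceil$ rounds, at a cost of at most $5K$ each. Finally run the OU process for a time $t$. By Proposition~\ref{prop:rounds}, the final density $f$ satisfies $\bE\|f-1\|^2\leq C\re^{-2t}\log\log d$. This is at most $\eps^2$ for some $t\leq\log(1/\eps)+C\log\log d$. The total variation distance is at most $\|f-1\|/2$, so~\eqref{eq:goal} follows.
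\end{proof}

\subsection{The time-homogeneous process}

We use the following consequence of Girsanov's theorem and Pinsker's inequality. Suppose that two diffusions have noise $\sqrt2\,\ud B$, the same starting point, and Lipschitz drifts that differ by at most $\eta_t$ at time $t$. Then their laws on $[0,T]$ are within $(\int_0^T\eta_t^2\ud t)^{1/2}$ in total variation.

\begin{proof}[Proof of Theorem~\ref{thm:homogeneous}]
Put $\ell=\log d$, $n=\lceil d\ell^6\rceil$, $m=\lceil2\log_2d\rceil$ and $L=\ell^{1/8}$. Let $T$ be the least multiple of the round length $4+s$ that exceeds $C_0\log\log d$, where $C_0\geq8$ is a large universal constant. Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

\noindent\underline{Step 1: the auxiliary law.} For $z\in\C^n\setminus\{0\}$, put
\[
q(z)=\sum_jz_j^2,\qquad w(z)=\frac{q(z)}{|z|},\qquad W(z)=\frac{|z|^2}2\Big(1-\zeta\Big(\frac{|q(z)|}{|z|^2}\Big)\Big),
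\]
and set $w(0)=W(0)=0$. Here $\zeta:[0,1]\to[0,1/2]$ is smooth, equal to $0$ on $[0,1/4]$ and to $1/2$ on $[1/2,1]$. The derivatives of $q$ on the unit sphere are bounded independently of $n$. By homogeneity, $w$ and $\nabla W$ are therefore Lipschitz with universal constants.

Let $\nu$ be the probability measure with Lebesgue density proportional to $\re^{-W}$. Under $\nu$, the direction $z/|z|$ has density proportional to $(1-\zeta)^{-n}$ on the sphere. Given the direction, $(1-\zeta)|z|^2$ has the $\chi^2$ law with $2n$ degrees of freedom. For a uniform direction, the Wishart law of the Gram matrix of its real and imaginary parts shows that $|q|\geq u$ with probability $(1-u^2)^{(n-1)/2}$. Hence
\[
\nu(|q|<|z|^2/4)\leq2^{-n}(3/4)^{-(n-1)/2}\leq3^{-n/2},\qquad\nu(|z|^2<n)\leq4/n.
\]
It follows that
\begin{equation}
\label{eq:clocksize}
\nu(|w|<\sqrt n/4)\leq C/n,\qquad\text{and also}\qquad\int|z|^2\ud\nu\leq4n.
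\end{equation}
The measure $\nu$ is invariant under real orthogonal matrices and under multiplication by complex numbers of modulus one. So it is centred with scalar covariance at most $2$, and $\arg w$ is uniform and independent of $|w|$. We take $\lambda=\nu^{\otimes(m+1)}$ and $D=d+2n(m+1)$. The bound on $D$ and the moment bounds in~(a) follow.

\noindent\underline{Step 2: periodic schedules.} For each $\varsigma\in\{-1,1\}^m$, draw an independent sequence of rounds of total length $T$. Multiply the field of every rotation phase by $\chi(|x|/(L\sqrt d))$, and extend the result periodically in time. This gives fields $v_t^\varsigma$ that preserve $\gamma$, vanish at the origin and satisfy
\begin{equation}
\label{eq:fieldbounds}
\Lip(v^\varsigma_t)\leq C,\qquad|v^\varsigma_t|+|\partial_tv^\varsigma_t|\leq CL\sqrt d.
\end{equation}
Let $X$ start at $x\in\R^d$ and have drift $-X_t+v^\varsigma_{t_*+t}(X_t)$ and noise $\sqrt2\,\ud B$. Let $\Delta(\varsigma,t_*,x)$ be the total variation distance between the law of $X_T$ and $\gamma$. We claim that $\bE\Delta(\varsigma,t_*,x)\to0$, uniformly in $t_*$ and in $|x|\leq2R$.

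Since $\langle x,v_t^\varsigma\rangle=\dv v^\varsigma_t\leq Cd$, the generator applied to $|x|^2$ is at most $-2|x|^2+Cd$. Let $t_1\in[T/2,T/2+5]$ be a time at which a round begins for $X$. Then $\E|X_{t_1}|^2\leq4R^2\re^{-T}+Cd\leq Cd$. Moreover $|X_t|^2+Cd(T-t)$ is a non-negative supermartingale on $[t_1,T]$. So $X$ leaves $B(0,L\sqrt d)$ during $[t_1,T]$ with probability at most $CT/L^2\to0$. Up to this error, we may remove the cut-off after time $t_1$ and assume $|X_{t_1}|\leq L\sqrt d$.

The rounds completed during $[t_1,T]$ are independent of those used before $t_1$, because the whole run lasts one period. Condition on the earlier rounds and on $X_{t_1}$. By~\eqref{eq:mehler}, after one round the density satisfies $\log\|f\|^2\leq2L^2d$. By~\eqref{eq:hyper}, each further round at least halves $\log\|f\|^2$. After $C\log\log d$ rounds, Proposition~\ref{prop:rounds} therefore applies, and another $C\log\log d$ rounds give $\bE\|f\|^2\leq C\log\log d$. Each round multiplies $\|f-1\|$ by at most $\re^{-4}$, so $\lceil\log\log d\rceil$ more rounds give $\bE\|f-1\|^2\to0$. All these rounds fit into $[t_1,T]$ if $C_0$ is large. A final incomplete round cannot increase the distance to $\gamma$. This proves the claim.

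\noindent\underline{Step 3: fixing the rotations.} Let $\bar\Delta(\varsigma,x)$ be the average of $\Delta(\varsigma,t_*,x)$ over $t_*\in[0,T]$. For fixed $x$, these are $2^m\geq d^2$ independent random variables with values in $[0,1]$. By Hoeffding's inequality, their average exceeds its mean by $d^{-1/4}$ with probability at most $\exp(-2d^{3/2})$.

Each $\bar\Delta(\varsigma,\cdot)$ is $C$-Lipschitz. To see this, note that $X_t+(1-t)^+(x'-x)$ starts at $x'$, agrees with $X$ after time $1$, and solves the same SDE up to a drift error of at most $C|x-x'|$ on $[0,1]$. The ball $B(0,2R)$ has a $1/d$-net with at most $\exp(Cd\log d)$ points. By a union bound, we can fix all the rotations so that
\begin{equation}
\label{eq:uniform}
\sup_{|x|\leq2R}2^{-m}\sum_\varsigma\bar\Delta(\varsigma,x)\to0.
\end{equation}

\noindent\underline{Step 4: the drift.} Let $\omega$ be the angular velocity that makes one full turn in time $T$. For $\mathbf w=(w_0,\dots,w_m)\in\C^{m+1}$, put
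\[
\kappa(\mathbf w)=\min\{|w_0|,|\operatorname{Re}w_1|,\dots,|\operatorname{Re}w_m|\},\qquad\varsigma(\mathbf w)=(\operatorname{sign}\operatorname{Re}w_j)_{1\leq j\leq m},
\]
and define
\[
u(x,\mathbf w)=\Big(1-\chi\Big(\frac{\kappa(\mathbf w)}{\ell\sqrt d}\Big)\Big)\,v^{\varsigma(\mathbf w)}_{(\arg w_0)/\omega}(x).
\]
This vanishes near every point where a sign or the argument is undefined. By~\eqref{eq:fieldbounds}, it is $C$-Lipschitz in $x$ and $\eta$-Lipschitz in $\mathbf w$, where $\eta=CTL/\ell\to0$. The process $Y=(X,Z^0,\dots,Z^m)$ is defined by
\begin{align*}
\ud X_t&=\big(u(X_t,\mathbf w_t)-X_t\big)\ud t+\sqrt2\,\ud B_t,&&\mathbf w_t=(w(Z^0_t),\dots,w(Z^m_t)),\\
\ud Z^0_t&=\big(\tfrac{\ri\omega}2Z^0_t-\nabla W(Z^0_t)\big)\ud t+\sqrt2\,\ud B^0_t,\\
\ud Z^j_t&=-\nabla W(Z^j_t)\ud t+\sqrt2\,\ud B^j_t,&&1\leq j\leq m,
\end{align*}
with independent standard Brownian motions in $\R^d$ and $\R^{2n}$. Its drift vanishes at the origin and has a universal Lipschitz constant. The process $Z=(Z^0,\dots,Z^m)$ does not depend on $X$ and preserves $\lambda$. Given the path of $Z$, the dynamics of $X$ preserve $\gamma$. Hence $\pi$ is invariant, which completes~(a).

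Let $X_0=x$ with $|x|\leq2R$, and let $Z_0\sim\lambda$. The processes $\re^{-\ri\omega t/2}Z^0_t$ and $Z^1_t,\dots,Z^m_t$ are stationary Langevin diffusions, reversible for $\nu$. For such a diffusion $\tilde Z$ and a real Lipschitz function $g$, the spectral theorem gives $\E|g(\tilde Z_t)-g(\tilde Z_0)|^2\leq2t\int|\nabla g|^2\ud\nu$. Setting
\[
\bar{\mathbf w}_t=(\re^{\ri\omega t}w(Z^0_0),w(Z^1_0),\dots,w(Z^m_0)),
\]
we obtain $\E|\mathbf w_t-\bar{\mathbf w}_t|^2\leq Cmt$. Condition on the path of $Z$ and replace $\mathbf w_t$ by $\bar{\mathbf w}_t$ in the equation for $X$. The conditional law of $X_T$ changes in total variation by an amount whose expectation is at most $C\eta T\sqrt m\to0$.

By~\eqref{eq:clocksize} and the uniformity of the arguments, $\P(\kappa(\mathbf w_0)<2\ell\sqrt d)\leq Cm(\ell\sqrt{d/n}+1/n)\to0$. Outside this event, $u(\cdot,\bar{\mathbf w}_t)=v^\varsigma_{t_*+t}$, where $\varsigma=\varsigma(\mathbf w_0)$ and $t_*=(\arg w(Z^0_0))/\omega$. The pair $(\varsigma,t_*)$ is uniformly distributed. So~\eqref{eq:uniform} gives
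\[
\sup_{|x|\leq2R}\E\big\|\P(X_T\in\cdot\mid Z)-\gamma\big\|_{\TV}\to0.
\]
Since $Z_T\sim\lambda$, this expectation bounds the distance between the law of $Y_T$ and $\pi$. Integrating over $x$ against $\rho_0$ proves~(b).
\end{proof}

\section{Conclusion, open problems and future directions}
\label{sec:conclusion}

The optimality of the OU process proved in~\cite{BM} depends on the radial form of the drift. For Lipschitz drifts that preserve the Gaussian law, only the part $\log(R/\sqrt d)$ of the OU time is unavoidable, together with a term of order $\log\log d$. The following questions are not settled here.

\begin{enumerate}
\item \textit{Are the auxiliary coordinates needed?} The drift in Theorem~\ref{thm:main}(a) is random and depends on time. The drift in Theorem~\ref{thm:homogeneous} is deterministic and time-homogeneous, but uses non-Gaussian auxiliary coordinates. We do not know whether one deterministic drift satisfying \LIP\ can achieve cost $O(\log\log d)$ from all points of $B(0,2\sqrt d)$, or whether it can be time-homogeneous.

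\item \textit{Sharper lower bounds.} We have not determined the constant in front of $\log\log d$. Nor have we shown that this term is needed when $R$ is much smaller than $\sqrt d$, or for drifts that do not preserve $\gamma$.

\item \textit{The remaining errors of a DDPM.} Our results concern the forward error only. The field in Lemma~\ref{lem:block} comes from a topological argument, so the constants $K$ and $C$ are not explicit, and we claim no gain in the dimensions used in practice. It would be interesting to find an explicit block field and to study the score matching and discretisation errors of the resulting model.
\end{enumerate}

\end{document}
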